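\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\aaa}{\mathfrak{A}}
\newcommand{\bbb}{\mathfrak{B}}
\newcommand{\ccc}{\mathfrak{C}}
\newcommand{\AAAA}{\mathcal{A}}
\newcommand{\DDDD}{\mathcal{D}}
\newcommand{\KKKK}{\mathcal{K}}
\newcommand{\WWWW}{\mathcal{W}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Desc}{\operatorname{Desc}}

\begin{document}
\title{On Biadjoint Triangles and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the biadjoint triangle theorem of Lucatelli Nunes, with its original hypotheses and its explicit descent diagram. The coherence equations on which the theorem depends are obtained by evaluating the definitions in the $2$-category of arrows and squares. The same argument proves the strict version and shows that its $2$-naturality hypothesis on the unit can be dropped.
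\end{abstract}

\section*{Introduction}
Consider a commutative triangle of pseudofunctors between $2$-categories
\[\xymatrix{\aaa\ar[rr]^-{J}\ar[dr]_-{E}&&\bbb\ar[dl]^-{L}\\ &\ccc&}\]
in which $E$ and $L$ have right biadjoints $R$ and $U$. Extending Dubuc's theorem on adjoint triangles~\cite{Dubuc}, Lucatelli Nunes~\cite[Theorem 4.3]{LN16} determined when $J$ has a right biadjoint, under the hypothesis that the $1$-cells $JA\to Y$ can be recovered by descent along $L$. It has one exactly when certain explicit diagrams $\AAAA_Y$ have descent objects in $\aaa$.

The idea, which goes back to Dubuc and which we keep, is to transpose along $E\dashv R$. In dimension two, the work lies in coherence: transposition has to respect the five $2$-cells of a descent diagram, and it has to do so compatibly with change of $A$. The proof in~\cite{LN16} lists the components of a pseudonatural equivalence of diagrams and leaves these verifications to the reader. It concludes by means of bilimits in $[\aaa^{\mathrm{op}},\CAT]_{PS}$ and their preservation and reflection by the Yoneda embedding. The shortest argument that we know is the later one of \cite[Section 2]{LN18}, which works for arbitrary weights. It assumes a pseudofunctor of two variables and extracts a diagram from it by the Yoneda lemma. To recover the theorem as stated, one must still construct that pseudofunctor and identify that diagram with $\AAAA_Y$, and there the same verifications return.

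Our proof does not compute these equations. A $2$-cell defined by a formula in a $1$-cell can also be evaluated at a \emph{square}, since squares are the $1$-cells of a $2$-category. The value is a $2$-cell between squares, and the equation that such a $2$-cell satisfies by definition is the one we want. With this observation and one axiom of biadjunctions, we match descent data with descent data in three lines and then compare universal arrows. No pseudofunctor of two variables, $2$-category of presheaves or preservation theorem for bilimits is involved. From the general theory we take only the description of biadjoints and bilimits by universal elements.

The $2$-category of squares is B\'enabou's construction of cylinders~\cite{Benabou}; see also Gray~\cite{Gray}. Obtaining equations by reinterpreting a definition is the idea of parametricity, due to Reynolds~\cite{Reynolds} and Wadler~\cite{Wadler}. For the algebras of a $2$-monad, the direct comparison of pseudomorphisms with codescent data is due to Lack~\cite{Lack}. Our contribution is the use of squares to carry out this comparison for an arbitrary biadjoint triangle. A different kind of triangle is treated, by means of inverters, by Merlin~\cite{Merlin}.

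Section~\ref{Squares} fixes notation and proves the lemma on squares, and Section~\ref{Descent} recalls descent objects. In Section~\ref{Main} we prove the main theorem (Theorem~\ref{MAIN}) and its strict version (Theorem~\ref{STRICT}). Section~\ref{Pre} gives the formulation in terms of pseudocomonads.

\section{Biadjunctions and Squares}\label{Squares}
We write $\cdot$ for vertical composition, and $\ast$ for horizontal composition and whiskering. The component of a pseudonatural transformation $\alpha:F\to H$ at a $1$-cell $a:A'\to A$ is an invertible $2$-cell $\alpha_a:H(a)\alpha_{A'}\Rightarrow\alpha_AF(a)$.

\begin{rem}\label{paths}
As is customary, we omit the constraints of pseudofunctors. Formally, we read our expressions in the $2$-categories whose $1$-cells are finite paths of $1$-cells and whose $2$-cells are the $2$-cells between their composites~\cite{GPS}. A pseudofunctor acts there as a $2$-functor, entry by entry on paths, and this is compatible with composition of pseudofunctors. Pseudonatural transformations extend to paths by pasting, and modifications keep their components. We may therefore calculate as if all pseudofunctors were $2$-functors. Composing the paths gives the same equations in the original $2$-categories, with the constraints restored.
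\end{rem}

A \textit{biadjunction} $(E\dashv R,\rho,\mu,v,w)$, with $E:\aaa\to\ccc$, has a pseudonatural unit $\rho$ and counit $\mu$, and invertible modifications with components $v_A:\id_{EA}\Rightarrow\mu_{EA}E(\rho_A)$ and $w_Z:R(\mu_Z)\rho_{RZ}\Rightarrow\id_{RZ}$. Of its two coherence axioms, we need only
\begin{equation}\label{swallow}
(w_{EA}\ast\rho_A)\cdot(R(\mu_{EA})\ast\rho_{\rho_A})\cdot(R(v_A)\ast\rho_A)=\id_{\rho_A}.
\end{equation}
Transposition is the equivalence $\xi:\ccc(EA,Z)\to\aaa(A,RZ)$ given by $\xi f=R(f)\rho_A$. Each $f:EA\to Z$ comes with the invertible $2$-cell
\[
e_f:=(\mu_f\ast E(\rho_A))\cdot(f\ast v_A):\ f\Rightarrow\mu_ZE(\xi f).
\]

Given a pseudofunctor $J:\aaa\to\bbb$, a $1$-cell $g:JB\to Y$ is \textit{biuniversal} if the functor
\[\aaa(A,B)\to\bbb(JA,Y),\qquad a\mapsto gJ(a),\]
is an equivalence for every $A$. Recall that $J$ has a right biadjoint $G$ if and only if every $Y$ admits such a $1$-cell, and that one may then take $GY=B$ (see \cite{Street80} or \cite[Chapter 9]{Fiore}). The same holds for $2$-functors and right $2$-adjoints, with isomorphisms in place of equivalences.

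\begin{defi}[Squares]
The objects of the $2$-category $\Sq\aaa$ are the $1$-cells of $\aaa$. A $1$-cell from $a:A'\to A$ to $b:B'\to B$ is a \textit{square} $(f',f,\tau)$, where $\tau:bf'\Rightarrow fa$ is any $2$-cell:
\[\xymatrix{A'\ar[r]^{f'}\ar[d]_{a}\ar@{}[dr]|{\overset{\tau}{\Leftarrow}}&B'\ar[d]^{b}\\ A\ar[r]_{f}&B}\]
Squares compose by $(g',g,\pi)(f',f,\tau)=(g'f',\,gf,\,(g\ast\tau)\cdot(\pi\ast f'))$. A $2$-cell $(f',f,\tau)\Rightarrow(g',g,\pi)$ between squares from $a$ to $b$ is a pair $\gamma':f'\Rightarrow g'$, $\gamma:f\Rightarrow g$ such that
\begin{equation}\label{cyl}
\pi\cdot(b\ast\gamma')=(\gamma\ast a)\cdot\tau .
\end{equation}
Such pairs are composed and inverted componentwise.
\end{defi}

Fix some $2$-functors, pseudonatural transformations and invertible modifications; for us, they will be $J$ and the data of two biadjunctions. Let $F$ be one of the $2$-functors. A \textit{formula} in $f:FA\to Z$ is a well-formed expression built from the variables $A,Z,f$ by applying the $2$-functors, by taking components of the transformations and modifications (or inverses of those components which are $2$-cells), and by forming identities and composites. For instance, $\xi f$ and $e_f$ are formulas.

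\begin{lem}\label{free}
Let $\Gamma_f:P(f)\Rightarrow Q(f):A\to SZ$ be a formula in $f:FA\to Z$, where $S$ is a composite of the given $2$-functors. Consider $1$-cells $a:A'\to A$, $h:Z'\to Z$ and a square $\tau:hf'\Rightarrow fF(a)$. Then $P$ and $Q$ can be evaluated at this square, giving squares $P[\tau]$ and $Q[\tau]$ from $a$ to $S(h)$, and
\[Q[\tau]\cdot(S(h)\ast\Gamma_{f'})=(\Gamma_f\ast a)\cdot P[\tau].\]
\end{lem}

\begin{proof}
Every ingredient of a formula makes sense in the $2$-categories of squares. A $2$-functor acts entry by entry. For a pseudonatural $\alpha:M\to N$, the component at an object $a$ is the square $(\alpha_{A'},\alpha_A,\alpha_a)$, and this respects composition and whiskering of transformations. The component at a square $(g',g,\pi):a\to b$ is the pair $(\alpha_{g'},\alpha_g)$. For this pair, \eqref{cyl} reads
\[(\alpha_B\ast M(\pi))\cdot\alpha_{bg'}=\alpha_{ga}\cdot(N(\pi)\ast\alpha_{A'}),\]
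which is the naturality of $\alpha$ at $\pi$. For a modification $m$, the component at $a$ is the pair $(m_{A'},m_A)$, for which \eqref{cyl} is the modification axiom.

So we may substitute $a$, $h$ and $(f',f,\tau)$ for $A$, $Z$ and $f$ in $\Gamma$. The result is a $2$-cell $P[\tau]\Rightarrow Q[\tau]$. All the operations commute with the projections to the top and bottom edges, so this $2$-cell is the pair $(\Gamma_{f'},\Gamma_f)$. Its equation \eqref{cyl} is the assertion.
\end{proof}

We shall meet only two shapes of $1$-cell formulas. For pseudonatural $\omega$ and $\alpha$, the composition of squares gives
\begin{equation}\label{rules}
\begin{aligned}
P[\tau]&=(S(f)\ast\omega_a)\cdot(S(\tau)\ast\omega_{A'})&&\text{if }P(f)=S(f)\,\omega_A,\\
Q[\tau]&=(\alpha_Z\ast P[\tau])\cdot(\alpha_h\ast P(f'))&&\text{if }Q(f)=\alpha_Z\,P(f).
\end{aligned}
\end{equation}
The factor involving $\omega_a$ (respectively $\alpha_h$) disappears when $a$ (respectively $h$) is an identity.

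\section{Descent Objects}\label{Descent}
Following \cite{LN16}, let $\Delta$ be the $2$-category freely generated by
\[\xymatrix{\mathsf{1}\ar@<1.7ex>[rr]^-{d^0}\ar@<-1.7ex>[rr]_-{d^1}&&\mathsf{2}\ar[ll]|-{s^0}\ar@<1.7ex>[rr]^-{\partial^0}\ar[rr]|-{\partial^1}\ar@<-1.7ex>[rr]_-{\partial^2}&&\mathsf{3}}\]
and invertible $2$-cells $\sigma_{ik}:\partial^kd^i\Rightarrow\partial^id^{k-1}$ for $0\le i<k\le2$, $n_0:s^0d^0\Rightarrow\id$ and $n_1:\id\Rightarrow s^0d^1$. We often denote a generator and its image under a $2$-functor by the same symbol.

\begin{defi}
A \textit{descent datum} for a $2$-functor $\DDDD:\Delta\to\CAT$ is an object $x$ of $\DDDD\mathsf{1}$ with an isomorphism $\phi:d^1x\to d^0x$ such that
\begin{equation}\label{desc}
\partial^0\phi\cdot\sigma_{02}\cdot\partial^2\phi=\sigma_{01}\cdot\partial^1\phi\cdot\sigma_{12},
\qquad n_0\cdot s^0\phi\cdot n_1=\id_x,
\end{equation}
all components being taken at $x$. A morphism $(x,\phi)\to(x',\phi')$ is a morphism $m:x\to x'$ with $d^0m\cdot\phi=\phi'\cdot d^1m$. This defines the category $\Desc\DDDD$.
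\end{defi}

The $2$-category $\dot\Delta$ is obtained from $\Delta$ by adjoining $d:\mathsf{0}\to\mathsf{1}$ and an invertible $\vartheta:d^1d\Rightarrow d^0d$ subject to \eqref{desc}. For $\DDDD:\dot\Delta\to\CAT$, we write $\Desc\DDDD$ for the descent data of its restriction to $\Delta$. We say that $\DDDD$ is of \textit{effective descent} if the comparison functor
\[\DDDD\mathsf{0}\to\Desc\DDDD,\qquad g\mapsto(dg,\vartheta_g),\]
is an equivalence, and of \textit{strict descent} if it is an isomorphism.

\begin{defi}
Given a $2$-functor $\AAAA:\Delta\to\aaa$, put $\Desc(A,\AAAA):=\Desc\aaa(A,\AAAA-)$. A datum $c=(x,\phi)$ in $\Desc(B,\AAAA)$ exhibits $B$ as a \textit{descent object} of $\AAAA$ if
\[\aaa(A,B)\to\Desc(A,\AAAA),\qquad a\mapsto ca:=(xa,\phi\ast a),\]
is an equivalence for every $A$. If these functors are isomorphisms, the descent object is \textit{strict}.
\end{defi}

\begin{rem}
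These are the bilimit and the limit weighted by the restriction $\WWWW$ of $\dot\Delta(\mathsf{0},-)$ to $\Delta$, as in \cite{Street87,LN16}, written in terms of universal elements. Indeed, by the presentation of $\dot\Delta$, descent data are the $2$-natural transformations $\WWWW\to\DDDD$. Moreover, every pseudonatural $\alpha:\WWWW\to\DDDD$ is isomorphic to a $2$-natural one. Each object of $\WWWW i$ is uniquely of the form $pd$, and transporting $\alpha$ along the isomorphisms $(\alpha_p)_d:\DDDD(p)\alpha_{\mathsf{1}}(d)\to\alpha_i(pd)$ turns its naturality cells into identities, by the composition axiom for $\alpha$.
\end{rem}

\section{Biadjoint Triangles}\label{Main}
Let $(E\dashv R,\rho,\mu,v,w)$ and $(L\dashv U,\eta,\varepsilon,s,t)$ be biadjunctions with $E=LJ$, and put $T=LU$. We begin with the two diagrams that occur in the statement of the theorem \cite[Definitions 4.1 and 4.2]{LN16}. For $f:LX\to Z$ in $\ccc$ and $g:X\to Y$ in $\bbb$, put
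\begin{align*}
\chi f&:=U(f)\eta_X, & \vartheta_g&:=L(\eta_g^{-1}):\ L(\eta_Y)L(g)\Rightarrow\delta(Lg),\\
\delta f&:=L(\chi f), & \nu_f&:=(f\ast s_X^{-1})\cdot(\varepsilon_f^{-1}\ast L(\eta_X)):\ \varepsilon_Z\,\delta f\Rightarrow f.
\end{align*}
For a fixed object $Y$ of $\bbb$, we attach cells of $\ccc$ to six of the generators of $\Delta$:
\begin{equation}\label{six}
\begin{array}{c|c|c|c|c|c}
d^1&s^0&\partial^1&\partial^2&\sigma_{12}&n_1\\ \hline
L(\eta_Y)&\varepsilon_{LY}&L(\eta_{ULY})&TL(\eta_Y)&L(\eta_{\eta_Y})&s_Y
\end{array}
\end{equation}

\begin{defi}
The $2$-functor $\DDDD^X_Y:\dot\Delta\to\CAT$ sends $\mathsf{0},\mathsf{1},\mathsf{2},\mathsf{3}$ to
\[\bbb(X,Y),\qquad\ccc(LX,LY),\qquad\ccc(LX,TLY),\qquad\ccc(LX,T^2LY).\]
The generators in \eqref{six} act by postcomposition with the indicated cells. The cell $\vartheta$ has the components $\vartheta_g$ above, and
\[d=L,\qquad d^0=\delta,\qquad\partial^0=\delta,\qquad\sigma_{02}=\id,\qquad(\sigma_{01})_f=\vartheta_{\chi f},\qquad(n_0)_f=\nu_f.\]
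\end{defi}
The equations \eqref{desc} hold for $(Lg,\vartheta_g)$. The first is the image under $L$ of the naturality of $\eta$ at the $2$-cell $\eta_g^{-1}$, and the second is the modification axiom for $s$ at $g$.

For the second diagram, we use the pseudonatural transformations
\[\omega:=(RL\eta J)\rho:\Id\to RTE,\qquad\lambda:=(RT\mu)(\omega R):R\to RT.\]
Thus $\xi\delta f=RT(f)\omega_A$ for $f:EA\to Z$, and $\lambda_Z=\xi\delta\mu_Z$. Now $e_f$ is a square with top edge $f$ and bottom edge $\mu_Z$, for which $a=\xi f$ and $h=\id_Z$. Evaluating $\xi\delta$ at it gives the invertible $2$-cell
\[\psi_f:=(\xi\delta)[e_f]=(RT(\mu_Z)\ast\omega_{\xi f})\cdot(RT(e_f)\ast\omega_A):\ \xi\delta f\Rightarrow\lambda_Z\,\xi f.\]
For $g:JA\to Y$, put
\[\theta_g:=\psi_{Lg}\cdot\xi(\vartheta_g):\ RL(\eta_Y)\,\xi(Lg)\Rightarrow\lambda_{LY}\,\xi(Lg).\]
Note that $\psi_f$ and $\theta_g$ are again formulas.

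\begin{defi}
The $2$-functor $\AAAA_Y:\Delta\to\aaa$ sends $\mathsf{1},\mathsf{2},\mathsf{3}$ to $RLY$, $RTLY$, $RT^2LY$. The generators in \eqref{six} go to the images under $R$ of the indicated cells, and
\[d^0=\lambda_{LY},\quad\ \partial^0=\lambda_{TLY},\quad\ \sigma_{02}=\lambda_{L(\eta_Y)},\quad\ \sigma_{01}=\theta_{\chi\mu_{LY}},\quad\ n_0=w_{LY}\cdot\xi(\nu_{\mu_{LY}}).\]
\end{defi}

\begin{rem}
With the constraints restored, these are the diagrams of \cite{LN16}. Only $\AAAA_Y(\sigma_{01})$ is arranged differently there. Expanding $e_f$ and $\omega_{R(f)\rho_A}$, and interchanging $RT(\mu_f)$ with $\omega_{\rho_A}$, gives
\[\psi_f=(\lambda_f\ast\rho_A)\cdot(RT(f\mu_{EA})\ast\omega_{\rho_A})\cdot(RT(f\ast v_A)\ast\omega_A).\]
The five factors in \cite[Definition 4.2]{LN16} are $\psi_{Lk}\cdot\xi(\vartheta_k)$ in this form, for $k=\chi\mu_{LY}$, with the naturality cells of the composites $\lambda$ and $\omega$ written out.
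\end{rem}

\begin{theo}[Biadjoint Triangle \cite{LN16}]\label{MAIN}
Let $J:\aaa\to\bbb$ be a pseudofunctor, and let $(E\dashv R,\rho,\mu,v,w)$ and $(L\dashv U,\eta,\varepsilon,s,t)$ be biadjunctions with $E=LJ$. Suppose that $\DDDD^{JA}_Y$ is of effective descent for all $A\in\aaa$ and $Y\in\bbb$. Then $J$ has a right biadjoint $G$ if and only if each $\AAAA_Y$ has a descent object in $\aaa$, and $GY$ is then this descent object.
\end{theo}

\begin{proof}
\textit{Step 1: four equations.} Let $f:EA\to Z$. We apply Lemma~\ref{free}, reading off the squares from \eqref{rules}. The formulas $\theta_{\chi f}$ and $\xi(\nu_f)$, at the square $e_f$, give
\begin{align}
(\lambda_{TZ}\ast\psi_f)\cdot\theta_{\chi f}&=(\theta_{\chi\mu_Z}\ast\xi f)\cdot(RL(\eta_{UZ})\ast\psi_f),\label{one}\\
\xi[e_f]\cdot\xi(\nu_f)&=(\xi(\nu_{\mu_Z})\ast\xi f)\cdot(R(\varepsilon_Z)\ast\psi_f).\label{two}
\end{align}
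The formula $\psi_f$, at any square $\phi:hf\Rightarrow\delta f$ with $a=\id_A$ and $h:Z\to TZ$, gives
\begin{equation}\label{three}
(\lambda_{TZ}\ast\xi\phi)\cdot(\lambda_h\ast\xi f)\cdot(RT(h)\ast\psi_f)=\psi_{\delta f}\cdot\xi\delta\phi.
\end{equation}
Lastly, take the formula $\Gamma_f:=(w_Z\ast\xi f)\cdot\xi[e_f]:\xi f\Rightarrow\xi f$, at the commutative square with top edge $\id_{EA}$, bottom edge $f$, $a=\id_A$ and $h=f$. We get $\Gamma_f=R(f)\ast\Gamma_{\id_{EA}}$. But $\Gamma_{\id_{EA}}$ is the left side of \eqref{swallow}, so
\begin{equation}\label{four}
(w_Z\ast\xi f)\cdot\xi[e_f]=\id_{\xi f}.
\end{equation}

\textit{Step 2: transposing descent data.} Fix $Y$, and put $Z=LY$ and $h=L(\eta_Y)$. For each $f:EA\to Z$, since $\xi$ is fully faithful, the assignment
\[\phi\mapsto\phi':=\psi_f\cdot\xi\phi\]
is a bijection from the invertible $2$-cells $hf\Rightarrow\delta f$ to the invertible $2$-cells $R(h)\,\xi f\Rightarrow\lambda_Z\,\xi f$. The functors $\xi$ commute with the generators in \eqref{six}. So, writing $\kappa:=(\lambda_{TZ}\ast\psi_f)\cdot\psi_{\delta f}$ and recalling that $\theta_{\chi f}=\psi_{\delta f}\cdot\xi(\vartheta_{\chi f})$, we have
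\begin{align*}
\partial^0\phi'\cdot\sigma_{02}\cdot\partial^2\phi'&=\kappa\cdot\xi(\partial^0\phi\cdot\sigma_{02}\cdot\partial^2\phi)&&\text{by \eqref{three}},\\
\sigma_{01}\cdot\partial^1\phi'\cdot\sigma_{12}&=\kappa\cdot\xi(\sigma_{01}\cdot\partial^1\phi\cdot\sigma_{12})&&\text{by \eqref{one}},\\
n_0\cdot s^0\phi'\cdot n_1&=\xi(n_0\cdot s^0\phi\cdot n_1)&&\text{by \eqref{two} and \eqref{four}}.
\end{align*}
Here the left sides refer to $\aaa(A,\AAAA_Y-)$ and the right sides to $\DDDD^{JA}_Y$. As $\kappa$ is invertible and $\xi$ is faithful, $(f,\phi)$ is a descent datum if and only if $(\xi f,\phi')$ is one.

Since $\psi$ is a natural isomorphism and $\xi$ is fully faithful, we obtain a fully faithful functor
\[\Xi_A:\Desc\DDDD^{JA}_Y\to\Desc(A,\AAAA_Y),\qquad(f,\phi)\mapsto(\xi f,\phi').\]
Its image contains every datum on a $1$-cell of the form $\xi f$. Descent data can be transported along isomorphisms and $\xi$ is essentially surjective, so $\Xi_A$ is an equivalence. Composing with the comparison functor, which is an equivalence by hypothesis, we get equivalences
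\[\Phi_A:\bbb(JA,Y)\to\Desc(A,\AAAA_Y),\qquad g\mapsto(\xi(Lg),\theta_g).\]

\textit{Step 3: universal arrows.} Let $g:JB\to Y$ and $a:A\to B$. Apply Lemma~\ref{free} to the formula $\theta$, at the commutative square with top edge $gJ(a)$, bottom edge $g$ and $h=\id_Y$. The resulting equation says that $RL(g)\ast\rho_a$ is an isomorphism of descent data
\begin{equation}\label{five}
\Phi_A(gJ(a))\cong\Phi_B(g)\,a.
\end{equation}
It is natural in $a$, because $\rho_a$ is. Since the $\Phi_A$ are equivalences, $g$ is biuniversal if and only if $\Phi_B(g)$ exhibits $B$ as a descent object of $\AAAA_Y$. Every object of $\Desc(B,\AAAA_Y)$ is isomorphic to some $\Phi_B(g)$. Hence $B$ is a descent object of $\AAAA_Y$ if and only if there is a biuniversal $1$-cell $JB\to Y$, which proves the theorem.
\end{proof}

Reversing the $1$-cells of $\aaa$, $\bbb$ and $\ccc$ gives the version for left biadjoints and codescent objects \cite[Theorem 4.4]{LN16}.

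\subsection{Strict Version}
The next result is proved in \cite[Theorem 4.6]{LN16} under the further assumptions that $\eta J$ is $2$-natural and that $U$ is a $2$-functor. There they serve to make the comparison of the two diagrams $2$-natural. We compare descent data directly, and so do not need them.

\begin{theo}[Strict Biadjoint Triangle]\label{STRICT}
Let $J$ and $L$ be $2$-functors, let $(L\dashv U,\eta,\varepsilon,s,t)$ be a biadjunction, and let $(E\dashv R,\rho,\mu)$ be a $2$-adjunction with $E=LJ$. Suppose that every $\DDDD^{JA}_Y$ is of strict descent. Then $J$ has a right $2$-adjoint $G$ if and only if each $\AAAA_Y$ has a strict descent object, and $GY$ is then this object.
\end{theo}

\begin{proof}
Now $\xi$ is an isomorphism of categories. By Step 2, so is $\Xi_A$, and hence so is $\Phi_A$. Since $J$, $L$, $R$ are $2$-functors and $\rho$ is $2$-natural, the isomorphism \eqref{five} is an identity. Step 3 therefore applies with isomorphisms in place of equivalences.
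\end{proof}

\section{Pseudoprecomonadicity}\label{Pre}
The biadjunction $L\dashv U$ makes $T$ a pseudocomonad and induces a comparison pseudofunctor $\KKKK$ from $\bbb$ to the pseudocoalgebras~\cite{CMV}. The pseudocoalgebra $\KKKK X$ is $LX$, with structure map $L(\eta_X)$ and structure cells given by $L(\eta_{\eta_X})$ and $s_X$. On $1$-cells, $\KKKK g=(Lg,\vartheta_g)$. One calls $L$ \textit{pseudoprecomonadic} if $\KKKK$ is locally an equivalence. We recover the form of the theorem given in the introduction and in Corollary 5.10 of \cite{LN16}.

\begin{coro}
Suppose that $L$ is pseudoprecomonadic and that $LJ$ is pseudonaturally equivalent to a pseudofunctor with a right biadjoint $R$. Then $LJ\dashv R$, and $J$ has a right biadjoint if and only if the resulting diagrams $\AAAA_Y$ have descent objects.
\end{coro}

\begin{proof}
Being left biadjoint to $R$ is invariant under pseudonatural equivalence, so we may take $E=LJ$. A pseudomorphism $\KKKK X\to\KKKK Y$ is a $1$-cell $f:LX\to LY$ with an invertible $\phi:L(\eta_Y)f\Rightarrow T(f)L(\eta_X)$ subject to two axioms. These axioms are the equations \eqref{desc} for $\DDDD^X_Y$, with $(\sigma_{01})_f$ expanded as
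\[\vartheta_{\chi f}=(T^2(f)\ast L(\eta_{\eta_X}^{-1}))\cdot(L(\eta_{Uf}^{-1})\ast L(\eta_X)).\]
The $2$-cells between pseudomorphisms are the morphisms of descent data. Thus $\KKKK_{X,Y}$ is the comparison functor of $\DDDD^X_Y$. So every $\DDDD^X_Y$ is of effective descent, and Theorem~\ref{MAIN} applies.
\end{proof}

\end{document}
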